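\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pc}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Billiards in Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that following one billiard ball in a convex polygon is P-complete. A billiard ball, or equivalently a light ray among flat mirrors, travels in a straight line and reflects at equal angles. The task is to decide whether it hits a marked side within $T$ bounces. The parallel complexity of this task appears as an open problem, under the name \emph{Limited Reflection Ray Tracing}, in Greenlaw, Hoover, and Ruzzo's \emph{Limits to Parallel Computation} (1995). Our reduction stores a circuit in the digits of the ball's position and evaluates it by greedy subtraction, one gate per bounce.

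When $T$ is written in binary, we show that the problem is PSPACE-hard already for convex polygons with a \emph{constant} number of sides. It is likewise PSPACE-hard to decide whether a ray among constantly many flat mirrors in the plane ever hits a marked one. Reif, Tygar, and Yoshida (FOCS'90) had proved hardness of this kind for three-dimensional optical systems.

Two algorithms delimit these results. For unary $T$ and a constant number of side directions, the problem is in NC. For binary $T$, it is in PSPACE whenever the ball keeps an inverse-exponential distance from the corners, as it does in our hard instances.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{billiard ball} in a polygon is a point that moves in a straight line and reflects off each side it meets, with the angle of reflection equal to the angle of incidence. The ray tracing problem asks whether the ball hits a marked side within a given number of bounces. The same motion describes light among flat mirrors, and it is one of the basic examples in the theory of dynamical systems~\cite{Tab05}.

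Richer versions of this motion have long been known to compute. Fredkin and Toffoli built circuits from many colliding balls~\cite{FT82}, and Moore described a universal system with one particle and parabolic mirrors~\cite{Moo90}. Reif, Tygar, and Yoshida proved undecidability and PSPACE-hardness for several kinds of three-dimensional optical systems~\cite{RTY94}. Recent planar constructions use curved walls~\cite{MR25}, or curved walls together with devices such as one-way gates~\cite{AJMS25}.

\paragraph{Hardness of ray tracing.}
None of these results covers one ray among flat, fully reflecting mirrors with rational endpoints in the plane. There are reasons to expect this case to be easy. A flat mirror cannot magnify a beam, so it cannot shift the digits of a coordinate, which is how a curved mirror moves the tape of a Turing machine. Polygonal billiards have zero entropy~\cite{Kat87}. For axis-parallel and diagonal mirrors, Eppstein determines the fate of the ray in polynomial time, even when it bounces exponentially often~\cite{Epp22}.

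For arbitrary slopes, Greenlaw, Hoover, and Ruzzo record the following open problem, \emph{Limited Reflection Ray Tracing}~\cite[Appendix~B]{GHR95}. We are given $n$ flat mirrors placed at rational points of the plane, a ray, and a marked mirror, and we must decide whether the ray hits that mirror within $n$ reflections. The problem is in $\Pc$, and the question is whether it is in $\NC$ or is $\Pc$-complete. We settle this question, and the answer holds even when the mirrors bound a convex room.

\begin{theorem}\label{thm:p}
Given a convex polygon with integer vertices, an initial position and direction, a marked side, and an integer $T$ in unary, it is $\Pc$-complete under logspace many-one reductions to decide whether the ball hits the marked side within $T$ bounces. Limited Reflection Ray Tracing is also $\Pc$-complete.
\end{theorem}

The starting point is the method by which Giliberti, Hajiaghayi, and Yun~\cite{GHY26} settled tree edge ranking, another problem on the same list. They give each gate a block of binary digits and run a greedy procedure from the top digit down, so that what a subtraction leaves behind is a message to later gates. They then realize the procedure inside the target problem. We follow this plan with a single residual, a form of the encoding that goes back to Karloff and Ruzzo~\cite{KR89}. The new step is to make a convex corner perform the subtraction.

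The polygon in Theorem~\ref{thm:p} grows with the circuit. If the ball may run for longer, a bounded number of sides is enough, and the instance is carried entirely by the coordinates.

\begin{theorem}\label{thm:pspace}
There is a constant $k_0$ such that, with $T$ in binary, the problem of Theorem~\ref{thm:p} is $\PSPACE$-hard for convex polygons with at most $k_0$ sides. It is also $\PSPACE$-hard to decide whether a ray among at most $k_0$ disjoint flat mirrors with rational endpoints in the plane ever hits a marked one.
\end{theorem}

We know of no earlier $\Pc$-hardness or $\PSPACE$-hardness result in this model, for any number of mirrors.

\paragraph{Algorithms.}
The $\Pc$-hard instances have many side directions, and their trajectories pass very close to corners. Our two algorithms show that both features are needed unless $\Pc=\NC$.

\begin{theorem}\label{thm:nc}
For every fixed $d$, the problem with $T$ in unary is in $\NC$ for convex polygons whose sides have at most $d$ directions.
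\end{theorem}

The \emph{clearance} of a trajectory is the least distance between a vertex and a line along which the ball travels.

\begin{theorem}\label{thm:space}
Consider an instance of length $N$ whose polygon has diameter $\rho$. Given a promised lower bound $\gamma>0$ on the clearance of the first $T$ bounces, it can be decided in space $O(\log N+\log(T\rho/\gamma))$.
\end{theorem}

Our hard instances have clearance at least $1$. Under this promise, the problem with $T$ in binary is therefore $\PSPACE$-complete. Table~\ref{tab:results} collects the results. We do not prove membership in $\PSPACE$ without the promise, and we leave open whether the problem is decidable when there is no bound on the number of bounces.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Mirrors & Bounces & Complexity\\
\midrule
\cite{RTY94} & Axis-parallel & Unbounded & In $\PSPACE$\\
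\cite{Epp22} & Axis-parallel and diagonal & Unbounded & In $\Pc$\\
\midrule
Theorem~\ref{thm:p} & Convex polygon & Unary & $\Pc$-complete\\
Theorem~\ref{thm:nc} & Convex polygon, $O(1)$ sides & Unary & In $\NC$\\
Theorem~\ref{thm:pspace} & Convex polygon, $O(1)$ sides & Binary & $\PSPACE$-hard\\
Theorem~\ref{thm:pspace} & $O(1)$ segments & Unbounded & $\PSPACE$-hard\\
\bottomrule
\end{tabular}
\caption{Tracing one ray among flat mirrors in the plane.}
\label{tab:results}
\end{table}

Appendix~\ref{sec:related} describes other work on which we draw.

\section{Technical overview}\label{sec:overview}
Section~\ref{sec:ov-hard} explains the two reductions, and Section~\ref{sec:ov-alg} the algorithms.

\subsection{Hardness of Ray Tracing}\label{sec:ov-hard}
Both reductions pass through an integer process that we call a \emph{kick system}.

\paragraph{Billiards and kick systems.}
Fix a reference trajectory, and describe a nearby ball by its sideways displacement $\eps x$ and its angular deviation $\eps v$. To first order in $\eps$, a flight of length $\ell$ adds $\ell v$ to $x$. Now replace a side by a few slightly tilted facets. The value of $x$ selects a facet, and the tilt of that facet changes $v$. A bounce and the following flight thus perform
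\[
 v\leftarrow v-\kappa(x),\qquad x\leftarrow x+\ell v
\]
for a step function $\kappa$. The wall is convex exactly when $\kappa$ is nondecreasing. Angles are updated exactly, and errors in position only add up. An exponentially small $\eps$ therefore suffices for exponentially many steps.

\paragraph{Kick systems and circuits.}
A greedy step of the form ``if $x\ge w$, subtract $w$'' loses information, whereas billiard motion is reversible. We let the angle keep the lost bit. A corner gives the ball a kick of $w/\ell$ when $x\ge w$, and after a flight of length $\ell$ the value $w$ has been subtracted. The ball keeps drifting after that. However, we make every flight exponentially shorter than the one before it, so the later drift is too small to matter. The position then follows the residual of a greedy procedure that evaluates the circuit.

\paragraph{A constant number of sides.}
To reuse the same sides exponentially often, we must undo the drift. This calls for a flight of \emph{negative} length, which we obtain from a long corridor of width $W$. On a round trip of length $W/\eps+\ell$, a ball at angle $\eps v$ moves sideways by about $Wv+\eps\ell v$. When $v$ is an odd integer, the reflections in the corridor walls fold the term $Wv$ away. What remains is a flight of length $\ell$, and $\ell$ may have either sign.

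With the drift cancelled, $x$ and $v$ serve as two counters. A corner can test $x$ directly. It can also test $v$, once a long flight has moved $v$ into the leading digits of $x$. Six kicks rearrange any bounded number of intervals, so twelve kicks and the corridor perform one step of a reversible two-counter machine.

\subsection{Algorithms}\label{sec:ov-alg}
With a bounded number of side directions, the ball can take only polynomially many directions in $T$ bounces. Because the motion is reversible, the lines with these directions split into only polynomially many beams. We can therefore tabulate the $T$-bounce map by repeated doubling. For the space bound, we use the fact that rounding errors grow only quadratically with the number of bounces. The same fact lets us round the vertices in the reductions.

\section{Preliminaries}\label{sec:prelim}
Section~\ref{sec:basics} collects the geometric facts, and Section~\ref{sec:complexity} the facts from complexity theory.

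\subsection{Billiard basics}\label{sec:basics}
An instance consists of a convex polygon $Q$ with integer vertices $V_1,\dots,V_k$ in counterclockwise order, an integer starting point in its interior, a nonzero integer direction vector, a marked side, and a bound $T\ge1$. Coordinates are written in binary. A ball that runs into a vertex stops; this never happens during the bounces used in our reductions.

We write $\lambda_0,\lambda_1,\dots$ for the directed lines along which the ball travels. The clearance of the first $T$ bounces is the least distance from a vertex to one of $\lambda_0,\dots,\lambda_{T-1}$. By convexity, $\lambda_t$ leaves $Q$ through the unique side $V_iV_{i+1}$ with $V_i$ on its right and $V_{i+1}$ on its left. We call this the \emph{exit rule}. The line $\lambda_{t+1}$ is the reflection of $\lambda_t$ in that side.

Let $u(\varphi)=(\cos\varphi,\sin\varphi)$ and $\nu(\varphi)=(-\sin\varphi,\cos\varphi)$. A line $\lambda$ with direction $u(\varphi)$ has \emph{angle} $\varphi$. Its \emph{offset} from a point $P$ is
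\[
 \off_P(\lambda)=\langle\nu(\varphi),A-P\rangle\qquad\text{for any }A\in\lambda.
\]
This is the distance from $P$ to $\lambda$, taken positive when $P$ is on the right.

\begin{proposition}\label{prop:lines}
Let $\lambda$ have angle $\varphi$ and offset $y$ from $P$.
\begin{enumerate}
\item[(a)] Its offset from $P'$ is $y-\langle\nu(\varphi),P'-P\rangle$. For $P'=P+\ell u(\Phi)$, this equals $y+\ell\sin(\varphi-\Phi)$.
\item[(b)] Reflect $\lambda$ in a mirror of angle $\psi$ and offset $h$ from $P$. The image has angle $2\psi-\varphi$ and offset $-y+2h\cos(\psi-\varphi)$ from $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from the definition. For (b), first reflect in the parallel mirror through $P$. This gives angle $2\psi-\varphi$ and offset $-y$. Then translate by $2h\nu(\psi)$, which adds $2h\langle\nu(2\psi-\varphi),\nu(\psi)\rangle$ to the offset.
\end{proof}

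\begin{lemma}\label{lem:clear}
Suppose a line crosses the boundary of $Q$ at two points. Suppose also that each of them is at distance at least $r$ from the ends of its side, and that each crossing angle has sine at least $s$. Then every vertex is at distance at least $rs$ from the line.
\end{lemma}
\begin{proof}
The line cuts the boundary into two arcs. Along either arc, the distance to the line is first nondecreasing and then nonincreasing. The closest vertex of the arc is therefore its first or its last, and these are ends of the crossed sides.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Let $Q$ lie within distance $\rho$ of the origin, let the first $T$ bounces have clearance at least $\gamma>0$, and let $\delta\le\gamma/(32\rho T^2)$. Follow the ball using the exit rule and Proposition~\ref{prop:lines}, with offsets taken from the origin. Suppose that the sides, the vertices, and $\lambda_0$ are given with error at most $\delta$ in angles and $\rho\delta$ in offsets and positions. Suppose that each evaluation of a formula adds at most the same error. Then every offset of $\lambda_0,\dots,\lambda_{T-1}$ from a vertex is computed to within $\gamma/2$, and the first $T$ sides are found correctly.
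\end{lemma}
\begin{proof}
Let $a_t$ and $\rho b_t$ be the errors in the angle and offset of $\lambda_t$, so that $a_0,b_0\le\delta$. Every side has offset at most $\rho$ in absolute value. As long as the correct sides are used, Proposition~\ref{prop:lines}(b) gives
\[
 a_{t+1}\le a_t+3\delta,\qquad b_{t+1}\le b_t+2\delta+2(a_t+\delta)+\delta .
\]
Hence $a_t\le3T\delta$ and $b_t\le11T^2\delta$ for $t<T$. By Proposition~\ref{prop:lines}(a), the error in the offset from a vertex is at most $\rho(b_t+a_t+2\delta)\le16\rho T^2\delta\le\gamma/2$. All signs are then correct, so the next side is correct too.
\end{proof}

\subsection{Complexity preliminaries}\label{sec:complexity}
All reductions are logspace many-one reductions. The class $\NC$ consists of the problems solvable in polylogarithmic time with polynomially many processors.

\paragraph{Circuit value.}
A \emph{NOR circuit} has gates $1,\dots,n$. Each gate has at most two predecessors, both with smaller indices, and it is true if and only if none of them is true. In particular, a gate without predecessors is true. Deciding whether gate $n$ is true is $\Pc$-complete~\cite{GHR95}. We may assume that $n$ is even, by adding an unused first gate.

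\paragraph{Arithmetic.}
Iterated addition, iterated multiplication, and division of binary integers can be done in logarithmic space~\cite{HAB02}. Truncated power series therefore give $\pi$, and the sine and cosine of a bounded argument, to polynomially many bits in logarithmic space.

\section{P-completeness of ray tracing}\label{sec:p}
We prove Theorem~\ref{thm:p} by way of the following process.

\begin{definition}[Kick system]\label{def:kick}
A \emph{kick system} has an even number $m\ge2$ of \emph{stations}. Station $j$ has an integer \emph{flight} $\ell_j$ and a nondecreasing \emph{kick function} $\kappa_j\colon\mathbb Z\to\mathbb Z$ with finitely many values. The maximal intervals on which $\kappa_j$ is constant are its \emph{pieces}. We require $\ell_j\ge1$ for $j<m$, while $\ell_m$ is arbitrary.

A \emph{run} starts from a state $(x,v)\in\mathbb Z^2$ and visits the stations cyclically, beginning with station $1$. A \emph{step} at station $j$ uses the piece containing $x$ and performs
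\[
 v\leftarrow v-\kappa_j(x),\qquad\text{then}\qquad x\leftarrow x+\ell_jv.
\]
A run of $\tau$ steps is \emph{admissible} if $v$ is odd after every step at station $m$, except possibly step $\tau$.
\end{definition}

\paragraph{Roadmap.}
Section~\ref{sec:realize} turns an admissible run into a trajectory in a convex polygon. Section~\ref{sec:circuit} builds a kick system that evaluates a circuit. The last flight $\ell_m$ plays no role there; it is needed in Section~\ref{sec:pspace}.

\subsection{Kick systems to billiards}\label{sec:realize}
Call $B\ge m$ a \emph{bound} for a run if it bounds the absolute values of the flights, the kick values, the finite ends of the pieces, and all values of $x$ and $v$ in the run.

\begin{lemma}[Realization]\label{lem:realize}
Suppose we are given, in binary, a kick system, an initial state, and integers $\tau\ge2$ and $B$, such that the run of $\tau$ steps is admissible with bound $B$. In logarithmic space we can construct a convex polygon, a starting point, and a direction, all with integer coordinates, with the following properties.
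\begin{enumerate}
\item[(a)] The polygon has one side for each piece of each kick function, and three \emph{corridor sides}.
\item[(b)] Apart from corridor sides, the ball first hits the sides of the pieces used in steps $2,\dots,\tau$, in this order.
\item[(c)] During this time it hits corridor sides only on its way from station $m$ to station $1$, at most $B+1$ times on each trip.
\item[(d)] These bounces have clearance at least $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $O^*(f)$ for a quantity of absolute value at most $B^cf$, where $c$ is an absolute constant. Let $\eps=2^{-C\lceil\log_2(B\tau)\rceil}$ for an absolute constant $C$ that is large compared with all such $c$. We first build a polygon $Q$ with real vertices, and we round it at the end. Coordinates in the plane are written $(X,Y)$. Figure~\ref{fig:table} shows the layout.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85]
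\draw[thick,fill=black!4] (-9,0)--(-1,0)--(.5,1.5)--(-1,3)--(-9,3)--cycle;
\draw[->] (0,1)--(0,2)--(-4.5,1.25);
\draw[->] (-4.5,1.25)--(-9,.5)--(-6,0)--(-3,.5);
\draw (-3,.5)--(0,1);
\fill (0,1) circle (1.6pt) node[below right] {$P_1$};
\fill (0,2) circle (1.6pt) node[above right] {$P_m$};
\node[left] at (-9,1.5) {$X=-R$};
\node[below] at (-5,0) {$Y=0$};
\node[above] at (-5,3) {$Y=W$};
\end{tikzpicture}
\caption{The polygon for $m=2$, not to scale. The side through each $P_j$ is broken into nearly parallel facets. The trip through the corridor is drawn for $v=1$.}
\label{fig:table}
\end{figure}

\paragraph{The reference path.}
Put $\alpha=\pi/(2m)$, $\Phi_j=2j\alpha$, and $\Psi_j=(2j-1)\alpha$. Note that $\sin\alpha\ge1/m$. Define the points $P_j=(X_j,Y_j)$ by
\[
 P_1=(0,1),\qquad P_{j+1}=P_j+\ell_ju(\Phi_j)\quad(1\le j<m).
\]
The reference path arrives at $P_j$ with angle $\Phi_{j-1}$ and leaves with angle $\Phi_j$, as if reflected in a mirror of angle $\Psi_j$. For $i\ne j$,
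\begin{equation}\label{eq:margin}
 \langle\nu(\Psi_j),P_i-P_j\rangle\ge\sin\alpha\ge1/m .
\end{equation}
Indeed, the left side is a nonempty sum of terms $\ell_h\sin|\Phi_h-\Psi_j|$, and each of these angles lies in $[\alpha,\pi-\alpha]$. Set
\[
 W=Y_m+1,\qquad D=W/\eps+\ell_m,\qquad R=(D-X_m)/2 .
\]
All $Y_j$ lie in $[1,W-1]$, and $W\ge3$ because flight $m/2$ is vertical.

\paragraph{The walls.}
Near $P_j$, write points as $P_j+\xi u(\Psi_j)+\eta\nu(\Psi_j)$. Let $\sigma_j=(-1)^{j-1}$, and extend $\kappa_j$ to real arguments by rounding to the nearest integer. Let $f_j$ be the continuous piecewise linear function with $f_j(0)=0$ and slope $\tan\beta_j(\xi)$, where
\[
 \beta_j(\xi)=\frac{\sigma_j\eps}{2}\,\kappa_j\!\left(\frac{\sigma_j\,\xi\sin\alpha}{\eps}\right).
\]
For either sign $\sigma_j$, the function $\beta_j$ is nondecreasing, so $f_j$ is convex. Its graph has one \emph{facet} for each piece of $\kappa_j$. Its slopes and breakpoints are $O^*(\eps)$. Hence the line of each facet has angle $\Psi_j+O^*(\eps)$ and offset $O^*(\eps^2)$ from $P_j$.

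Let $Q$ be the intersection of the half-strip $S=[-R,\infty)\times[0,W]$ with the $m$ convex regions $\eta\ge f_j(\xi)$. By \eqref{eq:margin}, the only constraint that is active within distance $1/(2m)$ of $P_j$ is $\eta\ge f_j(\xi)$. The inward normal of every facet has $X$-component at most $-1/(2m)$. So $Q$ is bounded, and it coincides with $S$ to the left of some line $X=-R_0$ with $R_0=O^*(1)$.

It follows that every facet and each of the three sides of $S$ contributes a side of $Q$ of length at least $\eps$. These sides occur in the order of their angles, and every exterior angle lies in $[\eps/2,3\pi/4]$. This proves (a).

\paragraph{A bounce at a station.}
We prove the following invariant. If step $t$ starts at station $j$ in state $(x,v)$, then the ball approaches $P_j$ on a line with
\begin{equation}\label{eq:invariant}
 \text{angle}\ \ \Phi_{j-1}+\sigma_j\eps v,\qquad
 \text{offset}\ \ \sigma_j\eps x+e_t\ \ \text{from }P_j .
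\end{equation}
For $t=1$ we choose the line so that $e_1=0$. We will show that $|e_{t+1}|\le|e_t|+O^*(\eps^2)$. By the choice of $\eps$, this gives $|e_t|\le\eps/8$ for all $t\le\tau$.

Assume \eqref{eq:invariant} and put $\theta=\sigma_j\eps v$. The line with the ball's angle through the wall point $(\xi,f_j(\xi))$ has offset
\[
 g(\xi)=\xi\sin(\alpha-\theta)+f_j(\xi)\cos(\alpha-\theta)
\]
from $P_j$. At $\xi_\pm=\eps(\sigma_jx\pm\frac14)/\sin\alpha$ we have $g(\xi_\pm)=\eps(\sigma_jx\pm\frac14)+O^*(\eps^2)$. The ball's offset lies between these two values, so its line crosses the wall at some $\xi\in[\xi_-,\xi_+]$. It crosses outward, at angle $\alpha+O^*(\eps)$. Since $Q$ is convex, this is the next bounce. The bounce point lies on the facet of the piece containing $x$, at distance at least $\eps/4$ from its ends.

This facet has angle $\Psi_j+\sigma_j\eps\kappa_j(x)/2$. Let $v'=v-\kappa_j(x)$. Since $2\Psi_j-\Phi_{j-1}=\Phi_j$, Proposition~\ref{prop:lines}(b) shows that the reflected line has
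\begin{equation}\label{eq:after}
 \text{angle}\ \ \Phi_j-\sigma_j\eps v',\qquad
 \text{offset}\ \ {-\sigma_j\eps x}-e_t+O^*(\eps^2)\ \ \text{from }P_j .
\end{equation}
Suppose $j<m$. By Proposition~\ref{prop:lines}(a), its offset from $P_{j+1}$ is $\sigma_{j+1}\eps(x+\ell_jv')-e_t+O^*(\eps^2)$. This is the invariant for step $t+1$.

\paragraph{The corridor.}
Now suppose $j=m$ and $t<\tau$. Then $\sigma_m=-1$ and $v'$ is odd. By \eqref{eq:after}, the ball leaves on a line $\lambda$ with angle $\pi+\eps v'$ and offset $y=\eps x-e_t+O^*(\eps^2)$ from $P_m$.

We first follow the ball as a billiard in $S$. Unfold $S$ by reflecting it in the line $X=-R$ and in the lines $Y\in W\mathbb Z$, so that the trajectory becomes the straight line $\lambda$. Consider the point
\[
 P^*=P_m-(D,\,v'W)=\bigl(-2R,\ (1-v')W-1\bigr).
\]
Since $v'$ is odd, the copy of $S$ containing $P^*$ folds back onto $S$ by the half-turn
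\[
 (X,Y)\mapsto\bigl(-2R-X,\ (1-v')W-Y\bigr),
\]
which sends $P^*$ to $P_1$. Proposition~\ref{prop:lines}(a) and $D=W/\eps+\ell_m$ give
\begin{align*}
 \off_{P^*}(\lambda)&=y+D\sin(\eps v')-v'W\cos(\eps v')\\
 &=\eps(x+\ell_mv')-e_t+O^*(\eps^2).
\end{align*}
A half-turn preserves offsets and changes angles by $\pi$. So the folded line has angle $\eps v'$, and it has the above offset from $P_1$. This is the invariant at station $1$.

We must check that this trajectory in $S$ is also the trajectory in $Q$. The line $\lambda$ passes within $O^*(\eps)$ of $P_m$ and of $P^*$, and its slope is $O^*(\eps)$. Both points have ordinate at distance $1$ from $W\mathbb Z$. Between them, $\lambda$ therefore crosses exactly $|v'|$ of the lines $Y\in W\mathbb Z$, each at horizontal distance at least $B^{-c}/\eps$ from both points. After folding, these bounce points lie far to the left of $X=-R_0$, where $Q$ and $S$ coincide.

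The only other bounce is on $X=-R$. As $X_m+R=W/(2\eps)+O^*(1)$, its unfolded ordinate is $Y_m-v'W/2+O^*(\eps)$. This is at distance $W/2-1+O^*(\eps)\ge1/4$ from $W\mathbb Z$. Thus all corridor bounces lie on sides of $Q$, at distance at least $1/4$ from their ends. By convexity, the chords between them lie in $Q$. This completes the induction and proves (b) and (c) for $Q$.

\paragraph{Rounding.}
Let $\lambda_0$ be the line leaving the bounce of step $1$. Start the ball at the point of $\lambda_0$ nearest to the midpoint of $P_1P_2$, with the unit direction vector of $\lambda_0$. By \eqref{eq:margin}, this point lies in $Q$ at distance at least $1/(2m)-O^*(\eps)$ from the boundary.

Every bounce considered above, including that of step $1$, is at distance at least $\eps/4$ from the ends of its side. Its angle has sine at least $\eps/2$; on the long corridor sides this uses $v'\ne0$. By Lemma~\ref{lem:clear}, the clearance is at least $\gamma=\eps^2/8$. There are at most $\tau(B+2)\le\eps^{-1}$ bounces, and $Q$ lies within distance $\rho=\eps^{-2}$ of the origin. So Lemma~\ref{lem:stable} applies with $\delta=\eps^6/256$.

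Replace every coordinate of the vertices, the starting point, and the direction vector by a multiple of $\eps^8$ within distance $\eps^8$. The sides have length at least $\eps$, so angles change by $O(\eps^7)$ and offsets by $O(\rho\eps^7)$. The polygon stays convex, and the starting point stays inside it. By Lemma~\ref{lem:stable}, the ball hits the same sides, with clearance at least $\gamma/2$. Scaling by $\eps^{-8}$ gives integer coordinates and proves (d).

Finally, each vertex is the intersection of two consecutive side lines, whose angle has sine at least $\eps/4$. These lines are given by explicit sums of products of input numbers and trigonometric values. It suffices to evaluate them to $O(\log(1/\eps))$ bits, which takes logarithmic space by Section~\ref{sec:complexity}.
\end{proof}

\subsection{Circuit value to kick systems}\label{sec:circuit}

\begin{lemma}\label{lem:circuit}
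From a NOR circuit with an even number $n$ of gates, we can construct in logarithmic space a kick system with $n$ stations and three pieces per station, together with an initial state. Its run of $n$ steps has a bound of $O(n^2)$ bits, and step $n$ uses the rightmost piece if and only if gate $n$ is true.
\end{lemma}
\begin{proof}
We first describe the greedy procedure and then the kicks that perform it.

\paragraph{The greedy procedure.}
Gate $j$ owns the octal digit of weight $M_j=8^{n+1-j}$. Let $t_{ij}\in\{0,1,2\}$ count the true predecessors of gate $j$ whose index is less than $i$. The \emph{residual} before gate $i$ is
\[
 r_i=\sum_{j\ge i}(2-t_{ij})M_j\ \ge0 .
\]
In particular, $r_1=2\sum_jM_j$ does not depend on the gate values. The digit of gate $i$ in $r_i$ is $d_i=2-t_{ii}$, so gate $i$ is true if and only if $d_i=2$. The lower digits contribute little:
\begin{equation}\label{eq:digit}
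 d_iM_i\le r_i<(d_i+\tfrac27)M_i .
\end{equation}
Define
\[
 w_i(0)=0,\qquad w_i(1)=M_i,\qquad w_i(2)=2M_i+\sum_{j:\ i\text{ is a predecessor of }j}M_j .
\]
Then $r_{i+1}=r_i-w_i(d_i)$. The subtraction clears the digit of gate $i$ and, if that gate is true, lowers the digit of each successor by one.

\paragraph{The kicks.}
Let $\Lambda=8^{n+1}$, so that $r_1<\Lambda-1$. Start from $(x,v)=(\Lambda^nr_1,0)$, and set $\ell_i=\Lambda^{n-i}$ and
\[
 \kappa_i(x)=\Lambda^i\cdot
 \begin{cases}
 w_i(0),& x<\frac12\Lambda^nM_i,\\[2pt]
 w_i(1),& \frac12\Lambda^nM_i\le x<\frac32\Lambda^nM_i,\\[2pt]
 w_i(2),& x\ge\frac32\Lambda^nM_i .
 \end{cases}
\]
These functions are nondecreasing, and they are computable in logarithmic space.

We claim that step $i$ applies the kick $\Lambda^iw_i(d_i)$. Suppose this holds for all earlier steps. The kick of step $h$ acts during the flights $\ell_h,\dots,\ell_{i-1}$. Hence the position at the start of step $i$ satisfies
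\[
 \frac{x}{\Lambda^n}
 =r_1-\sum_{h<i}w_h(d_h)\bigl(1+\Lambda^{-1}+\dots+\Lambda^{-(i-1-h)}\bigr)
 =r_i-z,
\]
where $0\le z\le(r_1-r_i)/(\Lambda-1)<1$. By \eqref{eq:digit} and $M_i\ge8$, the number $x/\Lambda^n$ differs from $d_iM_i$ by less than $M_i/2$. This proves the claim. The run has the bound $B=\Lambda^{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Reflection in a mirror is an affine map with rational coefficients. A product of $T$ such maps has bit length polynomial in $T$ and the input length. The line $\lambda_t$ is the image of $\lambda_0$ under such a product, and a bounce point is the intersection of such a line with a mirror. So exact simulation puts both problems in $\Pc$.

For hardness, apply Lemma~\ref{lem:realize} to the system of Lemma~\ref{lem:circuit} with $\tau=n$. The run is admissible, since it reaches the last station only in its last step. Mark the side of the rightmost piece of station $n$, and let $T=n-1$. The ball hits this side within $T$ bounces if and only if gate $n$ is true.

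For Limited Reflection Ray Tracing, take the sides as mirrors and delete the two unmarked sides of station $n$. This leaves $3n+1$ mirrors. If gate $n$ is true, the ray hits the marked mirror at reflection $n-1$. Otherwise it leaves the convex polygon through the gap and never meets a mirror again. Since the clearance is positive, we may also shorten the mirrors slightly to make them disjoint.
\end{proof}

\section{PSPACE-hardness with a constant number of sides}\label{sec:pspace}
By Lemma~\ref{lem:realize}, it suffices to simulate a polynomial-space machine by a kick system with a constant number of pieces. Section~\ref{sec:exchange} reduces the machine to two interval exchanges that act in turn on two counters. Section~\ref{sec:twelve} implements them with twelve stations.

\subsection{Turing machines to alternating exchanges}\label{sec:exchange}
Write $[H]=\{0,\dots,H-1\}$. An \emph{exchange} is a bijection of $[q]\times[H]$, together with a partition of $[q]\times[H]$ into \emph{blocks} on each of which the bijection is a translation. A block is a set $\{\mu\}\times I$ with $I$ an interval, and we call $\mu$ its \emph{mode}.

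Two exchanges $F_a$ and $F_b$ act on triples $(\mu,a,b)\in[q]\times[H]^2$. The first acts on $(\mu,a)$ and fixes $b$, and the second acts on $(\mu,b)$ and fixes $a$. A \emph{round} applies $F_a$ and then $F_b$.

\begin{lemma}\label{lem:exchange}
For every language in $\PSPACE$ there is a constant $q$ for which the following holds. From an input word, we can compute in logarithmic space an integer $H\ge2$, exchanges $F_a,F_b$ with at most $3q$ blocks each, an initial triple, and two modes $\mu_{\rm yes},\mu_{\rm no}$. These two modes differ from the initial mode, and each forms a single block of $F_a$. If the word is in the language, then one of the first $qH^2$ rounds starts in mode $\mu_{\rm yes}$, and no round starts in mode $\mu_{\rm no}$. Otherwise the same holds with the two modes interchanged.
\end{lemma}
\begin{proof}
We pass to a counter machine in the usual way~\cite{Min67}. We then make the machine reversible by the Euler tour method of Sipser~\cite{Sip80} and of Lange, McKenzie, and Tapp~\cite{LMT00}.

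\paragraph{A counter machine.}
A configuration consists of a control state and counters $a,b\in[H]$. A \emph{rule} names a control state $c$, one counter, an interval $I$, an integer $p$ with $I,I+p\subseteq[H]$, and a control state $c'$. It applies in state $c$ when that counter lies in $I$. It adds $p$ to the counter and moves to $c'$.

Fix a deterministic one-tape machine that decides the language in polynomial space and whose alphabet size $\sigma\ge2$ is a power of two. Let $n$ be a polynomial bound on the number of cells it uses on the given word, and put $H=\sigma^n$. Regard these cells as a circular tape. Between simulated steps we have $b=0$, and the base-$\sigma$ digits of $a$ list the tape, with the scanned cell as the leading digit.

Reading and rewriting the scanned cell is an interval test on $a$ followed by an addition. A head move rotates the digits of $a$ by one place, in one of two ways.
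\begin{itemize}
\item Remove the leading digit $d$ and record it in the control state. While $a\ge1$, subtract $1$ from $a$ and add $\sigma$ to $b$. Move $b$ back to $a$ one unit at a time, and add $d$.
\item While $a\ge\sigma$, subtract $\sigma$ from $a$ and add $1$ to $b$. Record the remainder $d=a$ in the control state and subtract it. Move $b$ back to $a$ one unit at a time, and add $d\sigma^{n-1}$.
\end{itemize}
The counters stay in $[H]$, so each rule's interval can be restricted to satisfy $I,I+p\subseteq[H]$. The numbers of rules and control states do not depend on the input word. At most one rule applies to any configuration, and no rule leaves the accepting or the rejecting state.

\paragraph{The Euler tour.}
Join each configuration to its successor, if it has one. Since the computation halts, the connected component of the initial configuration is a tree. Its only configuration without a successor is the one in which the computation halts.

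Give every configuration the same set of \emph{ports}: two ports $\mathrm{out}_r$ and $\mathrm{in}_r$ for each rule $r$, and one idle port. A mode is a control state together with a port, and $q$ is the number of modes. Whenever rule $r$ takes a configuration $z$ to $z'$, we have a transposition of $(z,\mathrm{out}_r)$ and $(z',\mathrm{in}_r)$. These transpositions are pairwise disjoint. Let $E_a$ be the product of those whose rule uses counter $a$, and define $E_b$ likewise. Let $\Pi$ advance the port in a fixed cyclic order.

Set $F_a=E_a$ and $F_b=\Pi\circ E_b$. Each mode is involved in at most one rule, so these are exchanges with at most three blocks per mode. A mode with the idle port needs only one block. Let $\mu_{\rm yes}$ and $\mu_{\rm no}$ be the accepting and rejecting states with the idle port. Start from the initial configuration with the idle port.

A round is the permutation $\Pi\circ E_b\circ E_a$, and it never leaves the tree. The permutation $\Pi$ has one cycle for each configuration of the tree. Multiplying by a transposition whose elements lie in different cycles merges those cycles. When the edges of a tree are added one at a time, each joins two different components. Hence all ports of all configurations of the tree lie on one cycle of the round. This cycle has length at most $qH^2$, and the lemma follows.
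\end{proof}

\subsection{Alternating exchanges to kick systems}\label{sec:twelve}
Kick functions must be nondecreasing, while an exchange reorders its blocks arbitrarily. The next lemma bridges the two. The idea is to swing the intervals from side to side so widely that every kick is dominated by a term of the right sign.

\begin{lemma}[Exchange gadget]\label{lem:gadget}
Let $1\le V\le G$ be integers. Let $J_1,\dots,J_s\subseteq[-G,G]$ be disjoint integer intervals, and let $p_i,p_i'\in[-G,G]$ be integers. Suppose the intervals $J_i+p_i+[-5V,5V]$ are pairwise disjoint. Then there are six stations, with $s$ pieces each and flights of length $1$ between them, with the following property. If the state on entry satisfies $x\in J_i$ and $|v|\le V$, then immediately after the sixth kick it is
\[
 (x+5v+p_i,\ v+p_i').
\]
The intervals $J_i$ lie in distinct pieces of the first station, and all numbers involved are $O(s^2G)$.
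\end{lemma}
\begin{proof}
Number the intervals from left to right. Let $\pi(i)$ be the rank of $J_i+p_i$, from the left, among the translated intervals. Put $K=11G$ and number the stations $0,\dots,5$.

We arrange that a state entering in $J_i$ reaches station $h$ at position $x+hv+z_h(i)$, with $z_h$ as in the table below. Put $z_{-1}(i)=0$ and $z_6(i)=p_i+p_i'$. After kick $h$, the second coordinate should then be $v+z_{h+1}(i)-z_h(i)$. So the kick required at station $h$ is $2z_h(i)-z_{h-1}(i)-z_{h+1}(i)$.
\[
\begin{array}{clll}
\toprule
h & z_h(i) & \text{required kick} & \text{order}\\
\midrule
0 & 0 & sKi & i\\
1 & -sKi & -(2s+1)Ki & -i\\
2 & Ki & (s+2)Ki-K\pi(i) & i\\
3 & K\pi(i) & (s+2)K\pi(i)-Ki & \pi(i)\\
4 & -sK\pi(i) & -(2s+1)K\pi(i)-p_i & -\pi(i)\\
5 & p_i & sK\pi(i)+p_i-p_i' & \pi(i)\\
\bottomrule
\end{array}
\]
At each station, the possible positions for different $i$ lie in disjoint intervals, ordered by the last column. For $h=0$ and $h=5$, this is the hypothesis. For $1\le h\le4$, it holds because $|x+hv|\le5G$, while the values $z_h(i)$ differ by at least $K>10G$.

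The required kick is strictly increasing in the same quantity. For $h=2,3$ this uses $i,\pi(i)\in\{1,\dots,s\}$, and for $h=4,5$ it uses $K>4G$. The required kicks therefore extend to nondecreasing functions on $\mathbb Z$ with $s$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Apply Lemma~\ref{lem:exchange} to a $\PSPACE$-complete language, and set
\[
 V=2H,\qquad U=21H,\qquad L=UH,\qquad Z=2HL .
\]
We build a kick system with twelve stations. At station $1$, the triple $(\mu,a,b)$ is represented by
\begin{equation}\label{eq:code}
 x=Z\mu+Ua,\qquad v=2b+1 .
\end{equation}

\paragraph{The first counter.}
Stations $1$ to $6$ form an exchange gadget. Suppose $F_a$ translates the block $\{\mu\}\times[a_1,a_2]$ by $(\Delta\mu,\Delta a)$. For this block take
\[
 J=[Z\mu+Ua_1,\ Z\mu+Ua_2],\qquad p=Z\Delta\mu+U\Delta a,\qquad p'=0 .
\]
Intervals of this form that belong to disjoint blocks are at distance at least $U>10V$. Since $F_a$ is a bijection, this applies to the translated intervals as well. So Lemma~\ref{lem:gadget} applies, with $G=O(H^3)$. Set $\ell_6=L-5$. If $(\mu,a,b)$ now denotes the triple after $F_a$, the state at station $7$ is
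\[
 x=Z\mu+Ua+Lv,\qquad v=2b+1 .
\]

\paragraph{The second counter.}
Stations $7$ to $12$ form a second exchange gadget. Suppose $F_b$ translates the block $\{\mu\}\times[b_1,b_2]$ by $(\Delta\mu,\Delta b)$. For this block take
\[
 J=[Z\mu+L(2b_1+1),\ Z\mu+L(2b_2+2)],\qquad p'=2\Delta b,\qquad p=Z\Delta\mu+(L+5)p' .
\]
As $0\le Ua<L$, the interval $J$ contains the position of every state in the block. Intervals of this form that belong to disjoint blocks are at distance at least $L\ge42H$.

The interval $J+p$ is the interval of the image block shifted by $5p'$, and $|5p'|\le10H$. Widening it by $5V=10H$ keeps it within $20H$ of the interval of the image block. The widened intervals are thus disjoint, and Lemma~\ref{lem:gadget} applies again. If $(\mu,a,b)$ denotes the triple after $F_b$, the state immediately after the twelfth kick is
\[
 x=Z\mu+Ua+(L+5)v,\qquad v=2b+1 .
\]
The negative flight $\ell_{12}=-(L+5)$ restores the form \eqref{eq:code}.

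\paragraph{The polygon.}
Twelve steps now simulate one round. Since $v=2b+1$ is odd after station $12$, runs of every length are admissible, with a common bound $B=O(H^3)$. Let
\[
 T=12qH^2(B+2),
\]
and apply Lemma~\ref{lem:realize} with $\tau=T+1$. The polygon has at most $k_0=36q+3$ sides. Each of the steps $2,\dots,\tau$ accounts for at least one bounce, so the lemma describes all of the first $T$ bounces. Each step accounts for at most $B+2$ bounces, so these $T$ bounces cover the first $qH^2$ rounds.

At station $1$, one side belongs to the block of $\mu_{\rm yes}$ and another to the block of $\mu_{\rm no}$. By Lemma~\ref{lem:exchange}, the ball hits exactly one of these two sides within $T$ bounces. It hits the former if and only if the word is in the language. Marking that side proves the first statement.

For the second statement, take the sides as mirrors, delete the side of $\mu_{\rm no}$, and shorten the others slightly. If the word is in the language, the ray hits the marked mirror as before. Otherwise it leaves the convex polygon without having hit that mirror, and it never returns.
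\end{proof}

\section{Algorithms for ray tracing}\label{sec:alg}

\subsection{Few directions}
The algorithm rests on a known counting argument: the number of beams that start in a given direction grows only polynomially (see~\cite{GT96}). We include the count in the form we need.

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
To keep the arithmetic exact, describe a directed line by a rational direction vector $w$ and the number $y=\det(w,A)$, for any point $A$ on it. The line leaves through the side $V_iV_{i+1}$ if and only if
\begin{equation}\label{eq:exit}
 \det(w,V_i)<y<\det(w,V_{i+1}).
\end{equation}
If the reflection in that side is $A\mapsto RA+c$, the next line is $(Rw,\,-y+\det(Rw,c))$. This map on lines is injective, because the reflected line enters the polygon at the bounce point and so determines the side.

\paragraph{Directions.}
Let $R_1,\dots,R_d$ be the linear parts of the reflections, and let $w_0$ be the initial direction. The rotations $R_1R_i$ commute, and conjugation by $R_1$ inverts them. So every direction taken within $T$ bounces lies in
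\[
 \mathcal D=\Bigl\{R_1^{e}\prod_{i=1}^d(R_1R_i)^{n_i}w_0\ :\ e\in\{0,1\},\ |n_i|\le T\Bigr\}.
\]
This set has at most $2(2T+1)^d$ elements, and it can be listed in $\NC$.

\paragraph{Beams.}
Fix $w\in\mathcal D$ and a sequence of $t$ sides such that the direction before each of the $t$ reflections lies in $\mathcal D$. The values $y$ for which the line $(w,y)$ hits these sides form an intersection of $t$ open intervals, one for each instance of \eqref{eq:exit}. If this intersection is nonempty, we call it a \emph{$t$-beam}.

We claim that there are at most $tk|\mathcal D|$ such beams, where $k$ is the number of vertices. Let $y_0$ be the left end of a beam, and consider the first of its $t$ intervals that does not contain $y_0$. Then $y_0$ is an end of that interval. So, after some number $s<t$ of ordinary bounces, the line $(w,y_0)$ becomes a line through a vertex with direction in $\mathcal D$. There are at most $k|\mathcal D|$ such lines. By injectivity, this line and $s$ determine $(w,y_0)$. Beams with the same $w$ are disjoint, so $(w,y_0)$ determines the beam. The claim follows.

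\paragraph{Doubling.}
For each $t\le T$, we build a table with one row per $t$-beam. A row stores the initial and final directions, the interval, the map $y\mapsto\pm y+y_1$ performed by the $t$ bounces, and the last side hit. Table $1$ comes directly from \eqref{eq:exit}.

To obtain table $t$, consider all pairs of a row of table $\lfloor t/2\rfloor$ and a row of table $\lceil t/2\rceil$ with matching directions. Intersect the first interval with the preimage of the second, and discard the empty results. Every $t$-beam arises from exactly one pair. All tables are complete after $\lceil\log_2T\rceil$ parallel stages.

The numbers in table $1$ have a common denominator with polynomially many bits, and every later interval end or shift is a signed sum of $O(T)$ of them. So each stage takes polylogarithmic time and polynomial work. Finally, we accept if, for some $t\le T$, the initial line lies in a $t$-beam whose last side is the marked one.
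\end{proof}

\subsection{Small space}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Place the origin at the starting point, and measure lengths in units of a power of two within a constant factor of $\rho$. Store a bounce counter, and store the angle (modulo $2\pi$) and the offset of the current line to $b=O(1+\log(T\rho/\gamma))$ bits.

Whenever a vertex, or the angle or offset of a side, is needed, recompute it from the input to the same precision. An angle can be found by binary search with the series for sine and cosine. By Section~\ref{sec:complexity}, all this takes space $O(\log N+b)$. Lemma~\ref{lem:stable} shows that the simulation finds the first $T$ sides correctly.
\end{proof}

\section*{AI Usage}
The results and text of this paper were produced by an AI model. The proofs have not been independently refereed.

\appendix
\section{Further related work}\label{sec:related}

\paragraph{Greedy procedures on binary numbers.}
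Karloff and Ruzzo~\cite{KR89} proved that the iterated mod problem and the superincreasing knapsack problem are $\Pc$-complete. The residuals $r_i$ in Lemma~\ref{lem:circuit} are a variant of their encoding, and we claim no novelty for them. The allocation procedure of~\cite{GHY26} maintains many residuals at once and realizes each initial value by a small tree. In our setting the residual is a distance and the subtraction is performed by an angle.

\paragraph{Interval exchanges.}
A single exchange of integer intervals can be iterated exponentially many times in polynomial time~\cite{Epp23}, by methods related to the orbit counting algorithm of Agol, Hass, and Thurston~\cite{AHT06}. This underlies the algorithm for axis-parallel and diagonal mirrors~\cite{Epp22}, where the ray has at most eight directions. In Theorem~\ref{thm:pspace}, the ray has exponentially many directions, and they provide the second counter.

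\paragraph{Optics.}
The first-order description of flights and bounces is the paraxial approximation of geometrical optics~\cite{KL66}, and unfolding is a classical tool for billiards~\cite{Tab05}. Our corridor is a geometric analogue of self-imaging in waveguides~\cite{Bry73}. Both rely on a discrete set of propagation angles. Here the angles are discrete because all facet tilts are integer multiples of $\eps/2$.

\begingroup
\small
\begin{thebibliography}{AJMS25}

\bibitem[AHT06]{AHT06}
I.~Agol, J.~Hass, and W.~Thurston.
The computational complexity of knot genus and spanning area.
\emph{Transactions of the AMS}, 358, 2006.

\bibitem[AJMS25]{AJMS25}
R.~Adejoh, A.~Jakoby, S.~Mohanty, and C.~Schindelhauer.
How pinball wizards simulate a Turing machine.
Preprint, 2025.

\bibitem[Bry73]{Bry73}
O.~Bryngdahl.
Image formation using self-imaging techniques.
\emph{Journal of the Optical Society of America}, 63, 1973.

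\bibitem[Epp22]{Epp22}
D.~Eppstein.
Reflections in an octagonal mirror maze.
In \emph{Canadian Conference on Computational Geometry}, 2022.

\bibitem[Epp23]{Epp23}
D.~Eppstein.
The complexity of iterated reversible computation.
\emph{TheoretiCS}, 2, 2023.

\bibitem[FT82]{FT82}
E.~Fredkin and T.~Toffoli.
Conservative logic.
\emph{International Journal of Theoretical Physics}, 21, 1982.

\bibitem[GHR95]{GHR95}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo.
\emph{Limits to Parallel Computation: P-Completeness Theory}.
Oxford University Press, 1995.

\bibitem[GHY26]{GHY26}
J.~Giliberti, M.~Hajiaghayi, and C.~Yun.
Parallel edge ranking of trees.
arXiv:2610.12438, 2026.

\bibitem[GT96]{GT96}
E.~Gutkin and S.~Troubetzkoy.
Directional flows and strong recurrence for polygonal billiards.
In \emph{International Conference on Dynamical Systems (Montevideo, 1995)}. Longman, 1996.

\bibitem[HAB02]{HAB02}
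W.~Hesse, E.~Allender, and D.~A.~M. Barrington.
Uniform constant-depth threshold circuits for division and iterated multiplication.
\emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[Kat87]{Kat87}
A.~Katok.
The growth rate for the number of singular and periodic orbits for a polygonal billiard.
\emph{Communications in Mathematical Physics}, 111, 1987.

\bibitem[KL66]{KL66}
H.~Kogelnik and T.~Li.
Laser beams and resonators.
\emph{Applied Optics}, 5, 1966.

\bibitem[KR89]{KR89}
H.~J. Karloff and W.~L. Ruzzo.
The iterated mod problem.
\emph{Information and Computation}, 80, 1989.

\bibitem[LMT00]{LMT00}
K.-J. Lange, P.~McKenzie, and A.~Tapp.
Reversible space equals deterministic space.
\emph{Journal of Computer and System Sciences}, 60, 2000.

\bibitem[Min67]{Min67}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[Moo90]{Moo90}
C.~Moore.
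Unpredictability and undecidability in dynamical systems.
\emph{Physical Review Letters}, 64, 1990.

\bibitem[MR25]{MR25}
E.~Miranda and I.~Ramos.
Classical billiards can compute.
Preprint, 2025.

\bibitem[RTY94]{RTY94}
J.~H. Reif, J.~D. Tygar, and A.~Yoshida.
Computability and complexity of ray tracing.
\emph{Discrete \& Computational Geometry}, 11, 1994. Preliminary version in FOCS 1990.

\bibitem[Sip80]{Sip80}
M.~Sipser.
Halting space-bounded computations.
\emph{Theoretical Computer Science}, 10, 1980.

\bibitem[Tab05]{Tab05}
S.~Tabachnikov.
\emph{Geometry and Billiards}.
American Mathematical Society, 2005.

\end{thebibliography}
\endgroup

\end{document}
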